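\documentclass[11pt,a4paper]{article}
\usepackage{parskip}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}

\begin{document}
\title{A short proof of the lower bound for the Bloch seminorm
of finite Blaschke products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{Keywords: finite Blaschke product, Bloch seminorm, lemniscate,
maximum principle.

AMS classification numbers: 30J10, 30H30.}}

\begin{abstract}
We show that a finite Blaschke product $B$ satisfies $(1-|z|^2)|B'(z)|>2/e$
at an outermost point of the lemniscate $|B|=1/e$. The proof is one
application of the maximum principle in an annulus. It gives the lower bound
of Baranov, Kayumov and Nasyrov for the Bloch seminorm, with the best possible
constant. We add a separate short proof of their covering theorem.
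\end{abstract}

\section{Introduction}

Throughout, $\D=\{|z|<1\}$ and $\T=\partial\D$. A finite Blaschke product of
degree $n\ge1$ is a function
$$
B(z)=\lambda\prod_{j=1}^n\frac{z-z_j}{1-\overline{z_j}z},
\qquad z_j\in\D,\quad \lambda\in\T .
$$
It is holomorphic near $\overline{\D}$ and has modulus one on $\T$. Its Bloch
seminorm
$$
\|B\|_{\mathbb B}=\sup_{z\in\D}\,(1-|z|^2)|B'(z)|
$$
is at most $1$ by the Schwarz--Pick lemma. We are concerned with the opposite
estimate.

{\bf Problem.} {\it Bound $\|B\|_{\mathbb B}$ from below, independently of the
degree and the zeros of $B$.}

Infinite Blaschke products admit no such bound, by the work of Aleksandrov,
Anderson and Nicolau \cite{AAN}. For finite ones, as pointed out in
\cite{BDKN}, a duality argument of Arazy, Fisher and Peetre \cite{AFP} gives an
unspecified positive constant. Baranov, Kayumov and Nasyrov
\cite[Theorem~1]{BKN} proved that
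$$
\|B\|_{\mathbb B}\ge r_0=0.695356\ldots,
$$
and that no constant larger than $2/e=0.73575\ldots$ is possible. Their proof
finds one of three model surfaces inside the Riemann surface of $B$. It then
estimates the conformal radii of the models, which involves solving numerically
for the parameters of a Schwarz--Christoffel integral.

Recently Baranov, Dyutin, Kayumov and Nasyrov \cite[Theorem~1.1]{BDKN} showed
that $2/e$ is the best constant, and more precisely that $z^n$ has the least
seminorm among products of degree $n$. They bound the hyperbolic derivative of
$B^{1/n}$ outside a lemniscate by a curvature computation of the type in
Ahlfors' lemma \cite{Ahl}. An expansion at the boundary then determines the sign
of a Schwarzian derivative, and a rigidity lemma finishes the argument.

We give a direct proof of the following statement, which contains
\cite[Theorem~1]{BKN}.

\begin{theorem}\label{bloch}
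Every finite Blaschke product $B$ satisfies
$$
\|B\|_{\mathbb B}>2/e>r_0 .
$$
On the other hand, if $k>2/e$, then $\|z^n\|_{\mathbb B}\le k$ for all large $n$.
\end{theorem}

The idea is to take the widest annulus $r<|z|<1$ in which $|B|>1/e$ and to
compare $|B|$ there with a power of $|z|$. The comparison is Hadamard's three
circles theorem for $1/B$. Differentiating an inequality at a point of equality
is also a classical device, familiar from the boundary Schwarz lemma and Jack's
lemma \cite{Jack}. The constant $2/e$, and the fact that a large value of
$(1-|z|^2)|B'(z)|$ can be found on a suitable lemniscate, are due to
\cite{BDKN}. Our contribution is the proof, which also says where on the
lemniscate to look. It does not give the finer result of \cite{BDKN} for a
fixed degree.

The covering theorem of \cite{BKN} is thus no longer needed for the Bloch
seminorm. Since it is of independent interest, we prove it as well. For $0<a<1$
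put $\D_a=\D\setminus[a,1)$ and
$$
G_a=\{\Re w<0,\ 0<\Im w<2\pi\}\cup\{\log a<\Re w<0,\ 0<\Im w<3\pi\},
$$
and let $G_a^*=\{\overline w: w\in G_a\}$.

\begin{theorem}\label{cover}
Let $B$ be a finite Blaschke product and $0<a<1$. There are a real $\theta$ and
an injective holomorphic function $h$ with values in $\D$ such that either

{\rm (i)} $h$ is defined on $\D_a$ and $B(h(w))=e^{i\theta}w$, or

{\rm (ii)} $h$ is defined on $G_a$ or on $G_a^*$, and $B(h(w))=e^{i\theta}e^{w}$.
\end{theorem}

For $a=0.024286\ldots$ this is \cite[Theorem~2]{BKN}. In both cases $B^{-1}$
has a single-valued branch in $\D$ slit along a radius, and hence in a disk of
radius $1/2$. Our proof keeps the plan of \cite{BKN}, which is to perturb $B$
and then look for an extreme sheet. We use a shortest boundary arc in place of
the tree of glued sheets, and Montel's theorem in place of kernel convergence of
Riemann surfaces.

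\section{Proofs of the main results}

Theorem~\ref{bloch} rests on one lemma.

\begin{lemma}\label{outer}
Let $B$ be a finite Blaschke product and $0<t<1$. If $z_0$ is a point of largest
modulus in the set $E=\{z\in\overline{\D}:|B(z)|\le t\}$, then
$$
(1-|z_0|^2)|B'(z_0)|>2t\log(1/t).
$$
\end{lemma}

{\bf Proof.} The set $E$ is compact, misses $\T$, and contains a neighborhood of
a zero of $B$. So $z_0$ exists, and $r=|z_0|$ lies in $(0,1)$. We have $|B|>t$
for $r<|z|\le1$. By continuity, $|B|\ge t$ for $|z|=r$, and $|B(z_0)|=t$.

Define $\alpha>0$ by $r^\alpha=t$. The function $\log|B(z)|-\alpha\log|z|$ is
harmonic in the annulus $r\le|z|\le1$ and nonnegative on both boundary circles.
By the maximum principle,
$$
|B(z)|\ge|z|^\alpha\qquad\text{for } r\le|z|\le1,
$$
with equality at $z_0$. Differentiating outward along the radius at $z_0$ gives
$$
|B'(z_0)|\ \ge\ \frac{\partial|B|}{\partial|z|}(z_0)\ \ge\ \alpha r^{\alpha-1}
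=\frac{\alpha t}{r}.
$$
Since $1/r-r=2\sinh\log(1/r)>2\log(1/r)$, we conclude that
$$
(1-r^2)|B'(z_0)|\ \ge\ \alpha t\Big(\frac1r-r\Big)\ >\ 2\alpha t\log\frac1r
=2t\log\frac1t .
$$
Lemma~\ref{outer} is proved.
\medskip

{\bf Proof of Theorem~\ref{bloch}.} Lemma~\ref{outer} with $t=1/e$ gives
$\|B\|_{\mathbb B}>2/e$. For $n\ge2$ the function $nr^{n-1}(1-r^2)$ attains its
maximum on $[0,1]$ at $r^2=(n-1)/(n+1)$. Hence
$$
\|z^n\|_{\mathbb B}=\frac{2n}{n+1}\Big(\frac{n-1}{n+1}\Big)^{(n-1)/2}
\longrightarrow\frac2e\qquad(n\to\infty).
$$
Theorem~\ref{bloch} is proved.
\medskip

\begin{remark}
{\rm Lemma~\ref{outer} is sharp for every $t$. Indeed, on the lemniscate
$|z^n|=t$ we have $(1-|z|^2)|(z^n)'|=nt\,(t^{-1/n}-t^{1/n})$, which tends to
$2t\log(1/t)$. The proof breaks down for infinite products, as it must, because
then $E$ reaches the unit circle.}
\end{remark}
\medskip

The remaining proof is independent of the above.

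{\bf Proof of Theorem~\ref{cover}.} For degree $n=1$ we have (i) with
$h=B^{-1}$, so let $n\ge2$. We use the standard facts that $B$ has critical
points in $\D$, has none on $\T$, and covers $\T$ exactly $n$ times.

I) {\it We may assume that the critical values of $B$ in $\D$ are nonzero and
that each radius contains at most one of them.} Indeed, the product
$(B-b)/(1-\overline bB)$ has this property whenever $b\in\D$ avoids the critical
values of $B$ and the finitely many hyperbolic lines through two of them.
Suppose the theorem holds for these products, and let $b\to0$ through such
points. By Montel's theorem, along a subsequence the domain of $h$ is fixed, the
numbers $e^{i\theta}$ converge, and the functions $h$ converge locally
uniformly. The limit satisfies the required identity for $B$, so it is
nonconstant. Therefore it maps into $\D$, and it is injective by Hurwitz's
theorem.

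II) {\it A branch of the inverse.} Let $\zeta(t)$, $t\in\mathbb R$, be a
continuous parametrization of $\T$ with $B(\zeta(t))=e^{it}$. It has period
$2\pi n$. If $c\in\D$ is a critical point, the radial segment from $B(c)$ to
$\T$ has at least two lifts under $B$ that start at $c$. We call them the
{\it legs} of $c$; they end on $\T$. By I) and uniqueness of lifting, two
distinct legs can meet only at a common initial point. We say that $t$ is
{\it marked by $c$} if a leg of $c$ ends at $\zeta(t)$.

Take the branch $H(w)=B^{-1}(e^w)$ with $H(it)=\zeta(t)$, and continue it to the
left along horizontal lines. On the line $\Im w=t$ the continuation can stop
only by running into a critical point $c$. In that case $t$ is marked by $c$,
and the stop occurs at $\Re w=\log|B(c)|$. Thus $H$ is holomorphic in the left
half-plane with the rays
$$
\{\Re w\le\log|B(c)|,\ \Im w=t\},\qquad t\text{ marked by }c,
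$$
removed. If $H(w)=H(w')$, then $e^w=e^{w'}$. Following the two horizontal lines
back to the imaginary axis and using uniqueness of lifting, we get
$\zeta(\Im w)=\zeta(\Im w')$. So $w-w'\in2\pi i n\mathbb Z$. In particular, $H$
is injective on the part of its domain in any horizontal strip of height $3\pi$.

III) {\it A shortest arc.} A {\it gap of $c$} is an open interval between two
consecutive numbers marked by $c$. Its length is a positive multiple of $2\pi$,
less than $2\pi n$. The corresponding arc of $\T$ and two legs of $c$ bound a
Jordan domain $U$. If a number in this gap is marked by $c'$, then $c'\ne c$.
The legs of $c'$ cannot meet those of $c$, so they all end on the same open arc.
Hence the gap contains a strictly shorter gap of $c'$.

Let $I$ be a shortest gap among those of the critical points $c$ with
$|B(c)|\ge a$. If there are no such points, let $I=\mathbb R$. Let $J$ be a
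shortest gap contained in $I$, possibly $I$ itself. By the previous paragraph,
$J$ contains no marked numbers, and numbers in $I$ are marked only by points $c$
with $|B(c)|<a$. Therefore $H$ is defined on
$$
\{\Re w<0,\ \Im w\in J\}\cup\{\log a<\Re w<0,\ \Im w\in I\}.
$$

Suppose that $I$ has length at least $4\pi$. Choose $\theta$ with
$(\theta,\theta+2\pi)\subset J$. Then $I$ contains $(\theta,\theta+3\pi)$ or
$(\theta-\pi,\theta+2\pi)$. Accordingly, (ii) holds with $h(w)=H(w+i\theta)$ on
$G_a$ or with $h(w)=H(w+i\theta+2\pi i)$ on $G_a^*$.

Otherwise $I=(\theta,\theta+2\pi)$ is a gap of a point $c$ with $|B(c)|\ge a$.
Let $U$ be its Jordan domain. The image of $\partial U$ under $B$ runs once
around $\T$, and back and forth along the segment $\sigma=[B(c),e^{i\theta}]$.
By the argument principle, $B$ takes each value in $\D\setminus\sigma$ exactly
once in $U$. So $B^{-1}$ has a holomorphic branch on
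$\D\setminus\sigma\supset e^{i\theta}\D_a$, and (i) holds with
$h(w)=B^{-1}(e^{i\theta}w)$. Theorem~\ref{cover} is proved.

\end{document}
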